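# Contrast-robust error control and optimal adaptivity for interface problems without quasi-monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $-\nabla\cdot(\alpha\nabla u)=f$ with an arbitrary positive piecewise constant coefficient, in any dimension $d\ge2$. We add one term to the interior penalty method: a penalty on simplices of codimension two, weighted by a geometric mean of coefficient values. For this method, the error plus data oscillation is equivalent both to an explicit local estimator and to the elementwise best error plus oscillation. Adaptive algorithms based on it are rate optimal and, with coarsening, instance optimal. No constant depends on $\alpha$. We also give a robust estimator for any piecewise polynomial approximation, at the cost of two graph Laplacian solves. Finally, we disprove the published robustness theorems for the unmodified Crouzeix–Raviart and interior penalty methods: neither method admits a robust local estimator.

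## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope, let $f\in L^2(\Omega)$, and let $u\in H^1_0(\Omega)$ solve
$$(\alpha\nabla u,\nabla\varphi)=(f,\varphi)\qquad\forall\varphi\in H^1_0(\Omega).$$
The coefficient $\alpha>0$ is piecewise constant, with contrast $\kappa=\max\alpha/\min\alpha$. An estimate is *robust* if its constant does not depend on $\alpha$. The question is whether the energy error can be controlled robustly with no assumption on how the values of $\alpha$ are arranged.

**Previous results.**

- Bernardi and Verfürth [1] and Petzoldt [14] proved robustness of a residual estimator for conforming elements when $\alpha$ is quasi-monotone. This hypothesis excludes the checkerboard. Vohralík [18] removed it by measuring the error in a dual norm.
- Without quasi-monotonicity, Tantardini and Verfürth [17] showed that the conforming best error does not localize robustly. Li [13] recently proved that every local estimator for conforming linear elements loses a factor of at least order $\kappa^{1/4}$.
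- For Crouzeix–Raviart (CR) elements in two dimensions, Cai, He and Zhang [6] gave a robustly reliable estimator whose robust efficiency requires quasi-monotonicity. In [5] they stated that the plain residual estimators for the CR and discontinuous Galerkin (DG) methods are robust unconditionally. This is still quoted as the positive solution of the problem [13]. Theorem 4 below shows that it is false.
- Robust a priori bounds for CR and DG methods are known in terms of norms stronger than the energy norm [9]. The optimality theory of adaptive methods [3, 4, 7, 8] either treats the Poisson equation or has constants that depend on the coefficient.

To my knowledge, therefore, no finite element method had been correctly shown to have a robust local energy-norm estimator for all $\alpha$, and no adaptive method had been shown to be optimal uniformly in $\alpha$. Theorems 1 and 2 provide both. Theorem 3 gives robust, nonlocal error control for the standard methods, and Theorem 4 shows that nonlocality is unavoidable for CR and DG.

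**The idea.** Suppose two sectors of conductivity $a$ touch at a point and are separated by sectors of conductivity $b\ll a$. The contact conducts like a resistor of conductance about $\sqrt{ab}$, a classical fact in the theory of composites [11]. Conforming elements short-circuit this resistor, while CR and DG methods omit it. We put it into the method.

The singular functions we use go back to Kellogg [12], and similar test functions appear in the counterexamples of [13, 17]. Combining a priori and a posteriori arguments follows Gudi [10].

## 2. The method and the main results

### Notation

Let $\mathcal T$ be a conforming, shape-regular simplicial mesh with $\alpha=\alpha_K$ constant on each element $K$. Let $V_h$ be the space of discontinuous piecewise polynomials of degree at most $p$, where $p\ge1$. Derivatives are taken elementwise. We write $v_K=v|_K$, $\bar v$ for the elementwise mean, $h_K=|K|^{1/d}$, and $h_F=\operatorname{diam}F$ for a face $F$. With $\|\cdot\|_D$ the $L^2(D)$ norm, set
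$$\|v\|_\alpha^2=\sum_K\alpha_K\|\nabla v\|_K^2,\qquad \|v\|_*^2=\|v\|_\alpha^2+\sum_K\alpha_Kh_K^{-2}\|v\|_K^2 .$$
Constants in $\lesssim$ and $\simeq$ depend only on $d$, $p$ and shape regularity, and, in statements about discrete solutions, on the penalty parameter $\mu$. **They never depend on $\alpha$.**

We treat the exterior of $\Omega$ as an extra cell $\infty$, with $\alpha_\infty=\infty$, on which all functions vanish. On a face $F$ between $K$ and $L$, with normal $n$ pointing into $L$, put $[v]=v_K-v_L$. On interior faces put
$$\alpha_F=\frac{2\alpha_K\alpha_L}{\alpha_K+\alpha_L},\qquad \{\alpha\partial_nv\}=\frac{\alpha_F}2(\partial_nv_K+\partial_nv_L),\qquad \hat v=\frac{\alpha_Kv_K+\alpha_Lv_L}{\alpha_K+\alpha_L}.$$
On boundary faces put $\alpha_F=\alpha_K$ and $\{\alpha\partial_nv\}=\alpha_K\partial_nv_K$.

### Contacts

A *ridge* $S$ is a $(d-2)$-simplex of the mesh, so a vertex if $d=2$ and an edge if $d=3$. For $d=2$, $\int_S$ is point evaluation. Let $\omega_S$ be the union of the elements containing $S$, and let $h_S=\max_{K\supset S}h_K$.

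These elements, together with $\infty$ if $S\subset\partial\Omega$, form a cycle linked by the faces containing $S$. We call it the *ring* of $S$. Its length is bounded and its elements have comparable sizes.

Two distinct members $K,L$ of a ring form a *pair* $\iota=(S,\{K,L\})$. They are joined by two arcs of the ring, both of which include $K$ and $L$. Define
$$a_\iota=\min(\alpha_K,\alpha_L),\qquad b_\iota=\max_{\text{arcs}}\ \min_{T\in\text{arc}}\alpha_T,\qquad c_\iota=\sqrt{a_\iota b_\iota},\qquad \gamma_\iota=\sqrt{b_\iota/a_\iota}\in(0,1].$$
The pair is a *contact* if $b_\iota<a_\iota$. Let $\mathcal C$ be the set of contacts. Contacts occur only where quasi-monotonicity fails.

### The method

For $w,v\in V_h$ define
$$s_0(w,v)=\sum_F\frac{\alpha_F}{h_F}\int_F[w][v],\qquad s(w,v)=s_0(w,v)+\sum_{\iota\in\mathcal C}c_\iota\int_S(w_K-w_L)(v_K-v_L),$$
with seminorms $|\cdot|_{s_0}$ and $|\cdot|_s$. Let $\mathcal B(w,v)=\sum_F\int_F\{\alpha\partial_nw\}[v]$. The discrete solution $u_h\in V_h$ is defined by
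$$(\alpha\nabla u_h,\nabla v)-\mathcal B(u_h,v)-\mathcal B(v,u_h)+\mu\,s(u_h,v)=(f,v)\qquad\forall v\in V_h.\tag{1}$$
With $s_0$ in place of $s$, this is the *standard DG method* studied in [5].

For $w\in V_h$ let $R(w)^2=\sum_KR_K(w)^2$, where
$$R_K(w)^2=\frac{h_K^2}{\alpha_K}\|f+\alpha\Delta w\|_K^2+\sum_{\text{interior faces }F=K\cap L}\frac{h_F}{\alpha_K+\alpha_L}\|[\alpha\partial_nw]\|_F^2 .$$
The estimator is $\eta^2=\sum_K\eta_K^2+\sum_{\iota\in\mathcal C}\eta_\iota^2$, where
$$\eta_K^2=R_K(u_h)^2+\sum_{F\subset K}\frac{\alpha_F}{h_F}\|[u_h]\|_F^2,\qquad \eta_\iota^2=c_\iota\|u_{h,K}-u_{h,L}\|_S^2 .$$

Let $f_h$ be the elementwise $L^2$ projection of $f$ onto $\mathbb P_{p-1}$. The oscillation and the local best error are
$$\operatorname{osc}_K^2=\frac{h_K^2}{\alpha_K}\|f-f_h\|_K^2,\qquad E_K^2=\alpha_K\min_{v\in\mathbb P_p}\|\nabla(u-v)\|_K^2+\operatorname{osc}_K^2 .$$
Put $\operatorname{osc}^2=\sum_K\operatorname{osc}_K^2$ and $E(\mathcal T)^2=\sum_KE_K^2$. Note that $\operatorname{osc}_K\le R_K(w)$ for every $w\in V_h$.

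**Theorem 1 (robust error control and quasi-optimality).** *There is $\mu_0$, depending only on $d$, $p$ and shape regularity, such that for $\mu\ge\mu_0$ and every $\alpha$, problem (1) has a unique solution and*
$$\eta\ \simeq\ \|u-u_h\|_\alpha+\operatorname{osc}\ \simeq\ \|u-u_h\|_\alpha+|u_h|_s+\operatorname{osc}\ \simeq\ E(\mathcal T).$$

The estimator is also locally efficient in the usual DG sense. The term $R_K(u_h)$ obeys the local bound (5) below, and the other terms are summands of the jump error $|u_h|_s^2$.

### Adaptivity

Let $\lambda_z$ be the hat function of a vertex $z$. On $\omega_S$ put $t_S=1-\sum_{z\text{ vertex of }S}\lambda_z$, which vanishes exactly on $S$. Define
$$k_K=|K|^{-1/2}\mathbf 1_K,\qquad k_\iota=h_S^{-d/2}\gamma_\iota^{1/2}\,t_S^{\gamma_\iota-1}\mathbf 1_{\omega_S},\qquad \rho^2=\sum_K\eta_K^2k_K^2+\sum_{\iota\in\mathcal C}\eta_\iota^2k_\iota^2 .$$
The explicit density $\rho^2$ spreads each contact indicator over about $1/\gamma_\iota$ dyadic scales. Its profile matches the energy density $r^{2\gamma-2}$ of Kellogg's solution [19].

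We use newest vertex bisection, in its $d$-dimensional form, from a compatibly labelled mesh $\mathcal T_0$ that resolves $\alpha$. All resulting meshes are uniformly shape regular. We need the closure estimate of [3, 16]:

> If $\mathcal T$ arises from $\mathcal T_0$ by $k$ operations "bisect one element and take the smallest conforming refinement", then $\#\mathcal T-\#\mathcal T_0\le C(\mathcal T_0)\,k$.

The benchmark is
$$\sigma_m=\min\{E(\mathcal P):\ \mathcal P\text{ arises from }\mathcal T_0\text{ by at most }m\text{ bisections}\}.$$
Hanging nodes are allowed here. No piecewise polynomial of degree $p$ on such a partition has a smaller total error, oscillation included.

Call a function $\nu\ge0$ on simplices *subadditive* if $\nu(T')+\nu(T'')\le\nu(T)$ whenever $T',T''$ are the children of $T$. We use Binev's tree algorithm [2].

**GREEDY$(\mathcal T,\nu,n)$.** Give each descendant $T$ of $K\in\mathcal T$, including $K$, the priority
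$$\pi(T)=\Big(\sum_{T\subseteq T'\subseteq K}\nu(T')^{-1}\Big)^{-1},$$
where $T'$ runs over the chain of ancestors from $T$ to $K$. Set $\pi(T)=0$ if $\nu(T)=0$. Starting from $\mathcal T$, bisect a current simplex of largest priority, $n$ times.

**STEP$(\mathcal T,n)$.** Solve (1) on $\mathcal T$. Run GREEDY$(\mathcal T,\nu,n)$ with $\nu(T)=\int_T\rho^2$. Return the smallest conforming refinement of the result.

**COARSEN$(\mathcal T,m)$.** Solve (1) on $\mathcal T$. Run GREEDY$(\mathcal T_0,\tilde\nu,2m)$ with $\tilde\nu(T)=\alpha_T\min_{v\in\mathbb P_p}\|\nabla u_h-\nabla v\|_T^2+\operatorname{osc}_T^2$. Return the smallest conforming refinement of the result.

**Theorem 2 (robust optimality).** *Let $\mu\ge\mu_0$. There are $q,\delta\in(0,1)$, $C>0$ and $k_0\in\mathbb N$, depending only on $\mathcal T_0,p,\mu$, with the following properties.*

*(a) If $\mathcal T'=\mathrm{STEP}(\mathcal T,n)$, then $E(\mathcal T')\le\max\{qE(\mathcal T),\,C\sigma_{\lfloor\delta n\rfloor}\}$.*

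*(b) Let $\vartheta>0$ and $\mathcal T_{\ell+1}=\mathrm{STEP}(\mathcal T_\ell,\lceil(1+\vartheta)^\ell\rceil)$. Put $N_\ell=\sum_{j\le\ell}(\#\mathcal T_j-\#\mathcal T_0+1)$. For every rate $0<\beta\le\log(1/q)/\log(1+\vartheta)$,*
$$\sup_{\ell\ge0}N_\ell^\beta\,\eta(\mathcal T_\ell)\le C(\mathcal T_0,p,\mu,\vartheta)\,\sup_{m\ge0}(m+1)^\beta\sigma_m .$$

*(c) Let $m\ge1$. Starting from $\mathcal T_0$, repeat the following cycle: $k_0$ calls of $\mathrm{STEP}(\cdot,\lceil m/\delta\rceil)$, then $\mathrm{COARSEN}(\cdot,m)$. Every mesh that occurs has at most $\#\mathcal T_0+Cm$ elements, and after $j$ cycles*
$$\eta\le C(\sigma_m+2^{-j}\sigma_0).$$

Part (b) covers any prescribed rate once $\vartheta$ is small enough, independently of $\alpha$. As usual, the theorem assumes exact integrals and linear solves.

### The standard methods

Let $\mathbf L$ be the matrix of $s$ on the piecewise constants $\mathbb P_0(\mathcal T)$. It is a sparse graph Laplacian grounded at $\infty$, so nearly linear time solvers apply [15]. For $w\in V_h$ and piecewise $H^1$ functions $v$, define the residual
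$$r_w(v)=(f+\alpha\Delta w,v)-\sum_{F\text{ interior}}\int_F[\alpha\partial_nw]\,\hat v,$$
and let $\mathbf r=(r_w(\mathbf 1_K))_{K\in\mathcal T}$.

**Theorem 3 (a robust estimator for every approximation).** *For every $w\in V_h$, however it was computed,*
$$\|u-w\|_\alpha^2+\operatorname{osc}^2\ \simeq\ R(w)^2+\mathbf r^{\top}\mathbf L^{-1}\mathbf r+\min_{x\in\mathbb P_0(\mathcal T)}|w-x|_s^2 .$$

The last term requires one more solve with $\mathbf L$, and it vanishes for conforming $w$.

Following [13], call an estimator $\xi=(\sum_K\xi_K^2)^{1/2}$ *local of range $\ell$* if, on a given mesh, $\xi_K$ is determined by $\alpha$, $f$ and the discrete solution within $\ell$ element layers of $K$.

**Theorem 4 (CR and standard DG have no robust local estimator).** *Let $w$ be the CR solution ($p=1$) or the standard DG solution ($\mu\ge\mu_0$). Let $\eta_0=R(w)+|w|_{s_0}$, which is equivalent to the estimator of [5] plus oscillation.*

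*(a) In every dimension, $\|u-w\|_\alpha\lesssim\kappa^{1/4}\eta_0$.*

*(b) For each $\ell$ there is a fixed two-dimensional mesh with the following two properties, for every $\kappa>1$. First, some problem of contrast $\kappa$ has $\|u-w\|_\alpha\gtrsim\kappa^{1/4}\eta_0>0$. Second, suppose a local estimator of range $\ell$ satisfies*
$$\|u-w\|_\alpha\le C_{\rm rel}(\xi+\operatorname{osc}),\qquad \xi\le C_{\rm eff}\big(\|u-w\|_\alpha+|w|_{s_0}+\operatorname{osc}\big),\qquad C_{\rm eff}\ge1,$$
*for all problems of contrast $\kappa$ on this mesh. Then $C_{\rm rel}C_{\rm eff}\gtrsim\kappa^{1/4}$. The constants in (b) may depend on $\ell$.*

Part (b) contradicts Theorems 5.1 and 5.3 of the arXiv version of [5]. Their proofs rest on Lemma 2.1 there, which would give $|\int_F\partial_nv|\lesssim\|\nabla v\|_K$ for smooth harmonic $v$ on a fixed triangle. This inequality is false. Take the triangle with vertices $0,1,i$, the edge $F=[0,1]$, and $v=\operatorname{Im}(z+\epsilon)^\gamma$ with $0<\gamma<1$. Then $\|\nabla v\|_K^2\le\pi\gamma/4$, while $|\int_F\partial_nv|=(1+\epsilon)^\gamma-\epsilon^\gamma\to1$ as $\epsilon\downarrow0$.

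## 3. Standard facts

Let $w\in V_h$ and let $v$ be piecewise $H^1$. Elementwise integration by parts gives
$$r_w(v)=(f,v)-(\alpha\nabla w,\nabla v)+\mathcal B(w,v).\tag{2}$$
In particular, $r_w(\varphi)=(\alpha\nabla(u-w),\nabla\varphi)$ for $\varphi\in H^1_0$. Also, (1) is equivalent to
$$r_{u_h}(v)=\mu s(u_h,v)-\mathcal B(v,u_h)\qquad\forall v\in V_h.\tag{3}$$

We have $\min(\alpha_K,\alpha_L)\le\alpha_F\le2\min(\alpha_K,\alpha_L)$ and $\alpha_K(\alpha_K+\alpha_L)^{-1/2}\le\alpha_K^{1/2}$. So trace and inverse inequalities give
$$|\mathcal B(w,v)|\lesssim\|w\|_\alpha|v|_{s_0},\qquad |r_w(v)|\lesssim R(w)\|v\|_*,\qquad |v|_{s_0}\lesssim\|v\|_* .\tag{4}$$
Hence (1) and the standard DG method are coercive once $\mu$ exceeds a threshold independent of $\alpha$.

Testing $r_w$ with element and face bubbles, as in [1, 14], gives
$$R_K(w)^2\lesssim\sum_L\big(\alpha_L\|\nabla(u-w)\|_L^2+\operatorname{osc}_L^2\big)\qquad\forall w\in V_h,\tag{5}$$
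where $L$ runs over $K$ and its face neighbours. Each bubble meets at most two elements. The argument uses neither quasi-monotonicity nor a discrete equation.

If $e\in H^1(K)$ has mean zero, the $L^1$ Poincaré and trace inequalities give
$$h_K^{-1}\|e\|_{L^1(K)}+\|e\|_{L^1(\partial K)}\lesssim\|\nabla e\|_{L^1(K)}.\tag{6}$$

Finally we introduce polar coordinates about a ridge. Let $T\supset S$ be an element with remaining vertices $z,z'$, and let $h=h_S$. Parametrize $T$ by
$$\Phi_T(y,t,\theta)=(1-t)y+t\big((1-\theta)z+\theta z'\big),\qquad y\in S,\quad t,\theta\in[0,1].$$
Then $t=t_S=\lambda_z+\lambda_{z'}$ and $\theta=\lambda_{z'}/t$. Moreover,
$$dx\simeq h^2t(1-t)^{d-2}\,dy\,dt\,d\theta,\quad|\partial_t\Phi_T|\lesssim h,\quad|\partial_\theta\Phi_T|\lesssim ht,\quad|\nabla t|\lesssim\frac1h,\quad|\nabla\theta|\lesssim\frac1{ht}.\tag{7}$$
Consequently, for $0<\gamma\le1$,
$$\int_{\omega_S}t^{2\gamma-2}\,dx\lesssim h^d/\gamma,\qquad\text{and so}\qquad\|k_\iota\|_\Omega\lesssim1,\quad\|\rho\|_\Omega\lesssim\eta.\tag{8}$$

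## 4. The penalty measures the distance to $H^1_0$

**Lemma 5.** *Let $v\in V_h$ and $\varphi\in H^1_0$ have the same mean on every element, and put $e=\varphi-v$. For every face $F$ and every contact $\iota=(S,\{K,L\})$,*
$$\Big(\frac{\alpha_F}{h_F}\Big)^{1/2}\|[v]\|_F\lesssim\sum_{T\supset F}\int_\Omega k_T\,\alpha^{1/2}|\nabla e|,\qquad c_\iota^{1/2}\|v_K-v_L\|_S\lesssim\int_\Omega k_\iota\,\alpha^{1/2}|\nabla e|.$$
*In particular, $|v|_s\lesssim\|\varphi-v\|_\alpha$.*

*Proof.* Since $[v]=-[e]$, (6) gives
$$\|[v]\|_{L^1(F)}\lesssim\sum_{T\supset F}\|\nabla e\|_{L^1(T)}.\tag{9}$$
The first bound follows from an inverse inequality and $\alpha_F\le2\alpha_T$.

For the second bound we may assume $\varphi\in C_c^\infty(\Omega)$. Indeed, if $\varphi_j\to\varphi$ in $H^1_0$, we apply the bound to $\varphi_j$ and $v+\overline{\varphi_j-\varphi}$ and pass to the limit, using $k_\iota\in L^2$.

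Drop the index $\iota$ and write $h=h_S$. For an element $T$ of the ring define
$$X_T(y,t)=v_T(y)+\int_0^1e_T(\Phi_T(y,t,\theta))\,d\theta,\qquad Y_T=h^{-1}\int_Tt^{\gamma-1}|\nabla e|\,dx,$$
and put $X_\infty=Y_\infty=0$. Note that $\|\nabla e\|_{L^1(T)}\le hY_T$. By (7) and (6),
$$\int_S\int_0^{1/2}t^\gamma|\partial_tX_T|\,dt\,dy\lesssim Y_T,\qquad\int_S\int_{1/4}^{1/2}|X_T-v_T(y)|\,dt\,dy\lesssim Y_T.\tag{10}$$

Let $T,T'$ be neighbours in the ring across the face $F=\operatorname{conv}(S,z)$, and put $y_t=(1-t)y+tz$. By (7),
$$|X_T(y,t)-v_T(y)-e_T(y_t)|\lesssim ht\int_0^1|\nabla e_T|(\Phi_T(y,t,\theta))\,d\theta,$$
and likewise for $T'$. For the exterior the left side is zero. Next, an inverse inequality and (9) give
$$\big|v_T(y)+e_T(y_t)-v_{T'}(y)-e_{T'}(y_t)\big|=\big|[v](y)-[v](y_t)\big|\lesssim t\,h^{1-d}\|[v]\|_{L^1(F)}\lesssim t\,h^{2-d}(Y_T+Y_{T'}).$$
Multiplying these two estimates by $t^{\gamma-1}$ and integrating, we obtain
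$$\int_S\int_0^{1/2}t^{\gamma-1}|X_T-X_{T'}|\,dt\,dy\lesssim Y_T+Y_{T'}.\tag{11}$$

Put $D=X_K-X_L$. For $t_0\in[\frac14,\frac12]$,
$$\tfrac14|D(y,t_0)|\le t_0^\gamma|D(y,t_0)|\le\int_0^{1/2}\big(t^\gamma|\partial_tD|+\gamma t^{\gamma-1}|D|\big)\,dt.$$
Integrate over $y$ and $t_0$. Use (10), and sum (11) along an arc from $K$ to $L$ on which $\alpha\ge b$. This yields
$$\|v_K-v_L\|_{L^1(S)}\lesssim Y_K+Y_L+\gamma\sum_{T\in\text{arc}}Y_T.$$

Now multiply by $c^{1/2}$. We have $c=\gamma a\le\gamma\min(\alpha_K,\alpha_L)$, and $c\gamma^2=\gamma b\le\gamma\alpha_T$ on the arc. Together with $\|v_K-v_L\|_S\lesssim h^{1-d/2}\|v_K-v_L\|_{L^1(S)}$, this proves the second bound.

The last assertion follows from Cauchy–Schwarz, (8) and bounded overlap. ∎

**Lemma 6.** *For every $v\in V_h$ there is $\varphi\in H^1_0(\Omega)$ with $\|v-\varphi\|_*\lesssim|v|_s$.*

*Proof.* Fix a ridge $S$ and let $h=h_S$. Call a function on the closed set $\omega_S$ *admissible* if it is continuous, is piecewise $H^1$, and vanishes on the boundary faces containing $S$.

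Let $|v|_{s,S}^2$ be the sum of those terms of $|v|_s^2$ that belong to faces containing $S$ or to contacts at $S$. For every pair at $S$, telescoping along an optimal arc and an inverse trace inequality give
$$b_\iota\|v_K-v_L\|_S^2\lesssim\sum_{F\supset S}\frac{\alpha_F}{h_F}\|[v]\|_F^2.\tag{12}$$
Pairs that are not contacts have $c_\iota=b_\iota$. Hence
$$\sum_{\text{pairs at }S}c_\iota\|v_K-v_L\|_S^2\lesssim|v|_{s,S}^2.\tag{13}$$

*Step 1: piecewise constants on one ring.* Let $x=(x_T)$ be numbers on the ring, with $x_\infty=0$. We construct an admissible $W$ such that
$$\|W-x\|_{*,\omega_S}^2\lesssim h^{d-2}\sum_{\text{pairs at }S}c_\iota(x_K-x_L)^2.\tag{14}$$

Rank the members of the ring by $\alpha$, breaking ties arbitrarily. The *top* of an arc is its highest-ranked member. The *weight* of a face containing $S$ is the smaller of the two adjacent values of $\alpha$.

Cut the ring at a face of least weight. This leaves one arc. Then repeatedly cut an arc $I$ with at least two members at an inner face of least weight, until only single members remain. For each such cut, let $L$ be the top of $I$, let $J$ be the piece not containing $L$, and let $K$ be the top of $J$.

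Consider the function that equals, on each current arc, the value of $x$ at its top. A cut changes this function by $(x_K-x_L)\mathbf 1_J$. Therefore
$$x=x_{\rm top}+\sum_{\text{cuts}}(x_K-x_L)\mathbf 1_J,\tag{15}$$
where $x_{\rm top}$ is the value at the top of the whole ring. If $S\subset\partial\Omega$, then $x_{\rm top}=0$ and no $J$ contains $\infty$.

Fix a cut, and let $a,b,c,\gamma$ belong to the pair $\{K,L\}$. On $J$ we have $\alpha\le\alpha_K=a$. The arc from $K$ to $L$ inside $I$ crosses no face lighter than the face being cut, so that face has weight at most $b$. The other face bounding $J$ was cut earlier, from a set containing $I$, so its weight is also at most $b$.

On each face containing $S$, let $g$ be the value of $\mathbf 1_J$ on the higher-ranked neighbour. Extend $g$ linearly in $\theta$ to each element. Then $g=\mathbf 1_J$, except on the lower-ranked neighbours of the two faces bounding $J$. On these exceptional elements $\alpha\le b$.

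Put $\psi_J=t^\gamma g$. We claim that on $\omega_S$,
$$\alpha^{1/2}\big(h^{-1}|\psi_J-\mathbf 1_J|+|\nabla\psi_J|\big)\lesssim h^{-1}b^{1/2}\,t^{\gamma-1}.$$
On the exceptional elements this follows from (7) and $\alpha\le b$. On the other elements of $J$ we have $\psi_J=t^\gamma$, and it follows from $1-t^\gamma\le\gamma t^{\gamma-1}$ and $a^{1/2}\gamma=b^{1/2}$. Elsewhere the left side is zero.

Thus $\psi_J$ is admissible, and (8) gives
$$\|\psi_J-\mathbf 1_J\|_{*,\omega_S}^2\lesssim h^{d-2}b/\gamma=h^{d-2}c.$$
Replacing each $\mathbf 1_J$ in (15) by $\psi_J$ defines $W$ and proves (14).

*Step 2: polynomials on one ring.* Write $v_T=\sum_iv_T(z_i)\phi_i$ in the continuous Lagrange basis of degree $p$ on $\omega_S$, with nodes $z_i$. Put $\varphi_S=\sum_iW_i\phi_i$, where $W_i$ is chosen as follows.

- If $z_i\in S$, then $W_i$ is the function from Step 1 for $x_T=v_T(z_i)$.
- If $z_i\in F\setminus S$ for a face $F\supset S$, then $F$ is unique, and the only ring elements containing $z_i$ are those adjacent to $F$. Let $W_i$ be the constant $v_T(z_i)$, with $T$ the higher-ranked neighbour of $F$.
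- Otherwise $z_i$ lies in exactly one element $T$ of the ring, and $W_i=v_T(z_i)$.

The function $\varphi_S$ is admissible. We estimate $\|\varphi_S-v\|_{*,\omega_S}^2$ node by node. Nodes of the third kind contribute nothing. A node of the second kind contributes at most a constant times $\alpha_Fh^{d-2}|[v](z_i)|^2\lesssim\alpha_Fh_F^{-1}\|[v]\|_F^2$. For nodes of the first kind we use (14), the inverse inequality $h^{d-2}|(v_K-v_L)(z_i)|^2\lesssim\|v_K-v_L\|_S^2$, and (13). Altogether,
$$\|\varphi_S-v\|_{*,\omega_S}\lesssim|v|_{s,S}.\tag{16}$$

*Step 3: gluing.* Put $\lambda_S=\prod_{z\text{ vertex of }S}\lambda_z$ and $\zeta_S=\lambda_S/\sum_{S'}\lambda_{S'}$. Away from the $(d-3)$-skeleton, the $\zeta_S$ form a continuous partition of unity. Each $\zeta_S$ vanishes outside $\omega_S$ and on all faces not containing $S$. We claim that
$$\|g\nabla\zeta_S\|_K\lesssim\|\nabla g\|_K+h_K^{-1}\|g\|_K\qquad\forall g\in H^1(K).\tag{17}$$

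For $d=2$ the $\zeta_S$ are the hat functions, and (17) is clear. For $d\ge3$, order the barycentric coordinates of a point of $K$ as $l_1\ge\dots\ge l_{d+1}$. Then $\sum_{S'}\lambda_{S'}\ge l_1\cdots l_{d-1}$, and $|\nabla\lambda_{S'}|\lesssim h_K^{-1}l_1\cdots l_{d-2}$ for every $S'$. Hence
$$h_K^2|\nabla\zeta_S|^2\lesssim l_{d-1}^{-2}\le3\sum_{\{z,z',z''\}}(\lambda_z^2+\lambda_{z'}^2+\lambda_{z''}^2)^{-1},$$
where the sum runs over triples of distinct vertices of $K$.

Any three barycentric coordinates can be taken as Cartesian coordinates of the reference simplex. Map $K$ to that simplex, extend $g$ to $H^1(\mathbb R^d)$, and apply Hardy's inequality $\int_{\mathbb R^3}g^2/|x|^2\le4\int_{\mathbb R^3}|\nabla g|^2$ in those three variables. This proves (17).

Set $\varphi=\sum_S\zeta_S\varphi_S$. On each element $K$ we have $\varphi-v=\sum_{S\subset K}\zeta_S(\varphi_S-v)$. By (16) and (17), $\varphi$ is piecewise $H^1$ and
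$$\|\varphi-v\|_*^2\lesssim\sum_S|v|_{s,S}^2\lesssim|v|_s^2.$$
The traces of $\varphi$ match on interior faces and vanish on boundary faces. So $\varphi\in H^1_0(\Omega)$. ∎

## 5. Proof of Theorem 1

Let $v\in V_h$ minimize $\|u-v\|_\alpha$ and have the same element means as $u$. Put
$$e=u-v,\qquad\varepsilon=u-u_h,\qquad r=r_{u_h},\qquad E=E(\mathcal T),\qquad Z^2=\|\varepsilon\|_\alpha^2+|u_h|_s^2+\operatorname{osc}^2.$$
By Pythagoras, $\|\varepsilon\|_\alpha^2=\|e\|_\alpha^2+\|v-u_h\|_\alpha^2$. Hence $E\le Z$. By (5), $\eta\lesssim Z$.

Lemma 6 gives $\varphi\in H^1_0$ such that $\chi=u_h-\varphi$ satisfies $\|\chi\|_*\lesssim|u_h|_s$. The function $u-\varphi=\varepsilon+\chi=e+(v-u_h)+\chi$ lies in $H^1_0$, so
$$(\alpha\nabla\varepsilon,\nabla(\varepsilon+\chi))=r(e)+r(v-u_h)+r(\chi).$$
Inserting (3) for the middle term gives
$$\|\varepsilon\|_\alpha^2+\mu|u_h|_s^2=r(e)+\mu s(u_h,v)+\Big(r(\chi)-\mathcal B(v-u_h,u_h)-(\alpha\nabla\varepsilon,\nabla\chi)\Big).$$

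By (4) and (5), the term in large parentheses is at most
$$C_0(\|\varepsilon\|_\alpha+\operatorname{osc})|u_h|_s\le\tfrac12\|\varepsilon\|_\alpha^2+\tfrac12\operatorname{osc}^2+C_0^2|u_h|_s^2,$$
where $C_0$ depends on neither $\alpha$ nor $\mu$. Choose $\mu_0\ge\max(1,2C_0^2)$ above the coercivity threshold. Then
$$\|\varepsilon\|_\alpha^2+\mu|u_h|_s^2\le2r(e)+2\mu s(u_h,v)+\operatorname{osc}^2.\tag{18}$$

The part $(f-f_h,e)$ of $r(e)$ is bounded by a constant times $\operatorname{osc}\cdot\|e\|_\alpha$. The remaining residuals are polynomials, so inverse inequalities and (6) give
$$\|f_h+\alpha\Delta u_h\|_{L^\infty(K)}\|e\|_{L^1(K)}\lesssim\eta_K\int_\Omega k_K\alpha^{1/2}|\nabla e|$$
and, for an interior face $F=K\cap L$,
$$\|[\alpha\partial_nu_h]\|_{L^\infty(F)}\,\frac{\alpha_K}{\alpha_K+\alpha_L}\|e_K\|_{L^1(F)}\lesssim\eta_K\int_\Omega k_K\alpha^{1/2}|\nabla e|.$$

Cauchy–Schwarz on each face and contact, followed by Lemma 5, gives
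$$|s(u_h,v)|\lesssim\int_\Omega\Big(\sum_K\eta_Kk_K+\sum_\iota\eta_\iota k_\iota\Big)\alpha^{1/2}|\nabla e|.$$
At almost every point only boundedly many of these kernels are nonzero, so the sum in parentheses is $\lesssim\rho$. Thus (18) yields
$$\boxed{\,Z^2\lesssim\int_\Omega\rho\,\alpha^{1/2}|\nabla e|\,dx+E\operatorname{osc}.\,}\tag{19}$$

By (8) and $\operatorname{osc}\le\eta$, we get $Z^2\lesssim\eta E$. Since $E\le Z$ and $\eta\lesssim Z$, it follows that $Z\simeq\eta\simeq E$. Finally, $E\le\|\varepsilon\|_\alpha+\operatorname{osc}\le2Z$. ∎

## 6. Proof of Theorem 2

Inequality (19) says more than Theorem 1: the computable density $\rho$ overlaps substantially with the unknown best-approximation error. We use this in place of discrete reliability and quasi-orthogonality.

The next lemma is essentially due to Binev [2]. We prove it in the form we need.

**Lemma 7.** *Let $\nu$ be subadditive, $n\ge1$, and $\mathcal P=\mathrm{GREEDY}(\mathcal T,\nu,n)$. There is $\tau\ge0$ with the following properties.*

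*(i) Let $T$ be an element of $\mathcal T$ or a descendant of one. If $n(T)$ of the greedy bisections act on $T$ or its descendants, then $\tau\,n(T)\le\nu(T)$.*

*(ii) Let $\mathcal P^*$ arise from $\mathcal T_0$ by at most $m$ bisections. Let $\mathcal U$ be the set of elements of $\mathcal P$ that are bisected in forming $\mathcal P^*$. Then $\sum_{T\in\mathcal U}\nu(T)\le\tau m$.*

*Proof.* Let $\tau$ be the priority of the last bisected simplex. Priorities do not increase from parent to child. So every bisected simplex has $\pi\ge\tau$, and every element of $\mathcal P$ has $\pi\le\tau$. If $\tau=0$, then $\nu$ vanishes on $\mathcal P$ and both claims hold. Assume $\tau>0$.

(i) For bisected $T$ we show, by induction from the leaves, that
$$n(T)\le1+\nu(T)\big(1/\tau-1/\pi(T)\big).$$
A bisected child $T'$ has $1/\pi(T')=1/\pi(T)+1/\nu(T')$. So its induction hypothesis reads $n(T')\le\nu(T')(1/\tau-1/\pi(T))$. This inequality also holds for an unbisected child. Summing over the two children and using subadditivity completes the induction. Claim (i) follows because $\nu(T)/\pi(T)\ge1$.

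(ii) For $T\in\mathcal U$ with $\nu(T)>0$, the inequality $\pi(T)\le\tau$ gives
$$\nu(T)\le\tau\sum_{T'\supseteq T}\frac{\nu(T)}{\nu(T')},$$
where $T'$ runs over the chain defining $\pi(T)$. Sum over $T$. By subadditivity each $T'$ contributes at most $\tau$ in total. Every $T'$ that occurs is bisected in forming $\mathcal P^*$, so at most $m$ of them occur. ∎

The function $T\mapsto E_T^2$ is subadditive. Moreover, a bisection multiplies $\operatorname{osc}_T^2$, summed over the children, by at most $2^{-2/d}$.

**Proof of (a).** Keep the notation of Section 5. Let $\mathcal P$ be the greedy partition, let $\mathcal P^*$ attain $\sigma_m$, and let $\mathcal U$ be as in Lemma 7. Put
$$U=\bigcup_{T\in\mathcal U}T,\qquad \Gamma^2=E^2-E(\mathcal P)^2.$$
Summing (i) over $\mathcal T$ gives $\tau n\le\|\rho\|_\Omega^2\lesssim E^2$. By (ii),
$$\|\rho\|_U\lesssim\sqrt{m/n}\;E.\tag{20}$$
Each $T\in\mathcal P\setminus\mathcal U$ lies inside an element of $\mathcal P^*$. By subadditivity,
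$$\sum_{T\in\mathcal P\setminus\mathcal U}E_T^2\le\sigma_m^2.\tag{21}$$

Let $v'$ be the elementwise best approximation of $u$ on $\mathcal P$. By Pythagoras, $\|v'-v\|_\alpha\le\Gamma$. Write $e=(v'-v)+(u-v')$ and split the second part between $U$ and its complement. Then
$$\int_\Omega\rho\,\alpha^{1/2}|\nabla e|\le\|\rho\|_\Omega\Gamma+\|\rho\|_UE+\|\rho\|_\Omega\sigma_m\lesssim E\big(\Gamma+\sqrt{m/n}\,E+\sigma_m\big).$$

Next we bound $\operatorname{osc}^2$ on $\mathcal T$. The elements bisected by GREEDY contribute at most $\Gamma^2/(1-2^{-2/d})$. Those in $\mathcal U$ contribute at most $\|\rho\|_U^2$, because $\operatorname{osc}_K^2\le\eta_K^2\le\nu(K)$. The remaining ones are covered by (21). So, by (20),
$$\operatorname{osc}\lesssim\Gamma+\sqrt{m/n}\,E+\sigma_m.$$

Inserting both bounds in (19) and using $E\le Z$ gives, for some $C_1\ge1$,
$$E\le C_1\big(\Gamma+\sqrt{m/n}\,E+\sigma_m\big).$$
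Take $\delta=(3C_1)^{-2}$ and $m=\lfloor\delta n\rfloor$. Then either $E\le3C_1\sigma_m$ or $\Gamma^2\ge\delta E^2$. Since $E(\mathcal T')\le E(\mathcal P)\le E$, part (a) holds with $q=\sqrt{1-\delta}$ and any $C\ge3C_1$.

**Proof of (b).** Let $\Lambda=\sup_m(m+1)^\beta\sigma_m$. Then $E(\mathcal T_0)\le\Lambda$ and $\sigma_{\lfloor\delta n\rfloor}\le\Lambda(\delta n)^{-\beta}$. Since $q\le(1+\vartheta)^{-\beta}$, induction with (a) gives
$$E(\mathcal T_\ell)\le C\delta^{-\beta}\Lambda\,(1+\vartheta)^{-\beta(\ell-1)}.$$
Apply the closure estimate to the greedy bisections one at a time, skipping those already made by an earlier closure. This gives $N_\ell\le C(\mathcal T_0,\vartheta)(1+\vartheta)^\ell$. Theorem 1 now yields (b).

**Proof of (c).** Let $\mathcal P$ be the greedy partition in COARSEN$(\mathcal T,m)$, and let $\mathcal P^*$ attain $\sigma_m$. For a partition $\mathcal Q$ put $\tilde E(\mathcal Q)^2=\sum_{T\in\mathcal Q}\tilde\nu(T)$. The function $\tilde\nu$ is subadditive.

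At least $m$ of the $2m$ greedy bisections act on elements of $\mathcal P^*$ or their descendants. So Lemma 7(i) gives $\tau m\le\tilde E(\mathcal P^*)^2$. Then Lemma 7(ii) and subadditivity give
$$\tilde E(\mathcal P)^2\le\tilde E(\mathcal P^*)^2+\tau m\le2\tilde E(\mathcal P^*)^2.$$
By the triangle inequality, $|\tilde E(\mathcal Q)-E(\mathcal Q)|\le\|u-u_h\|_\alpha$ for every $\mathcal Q$. With Theorem 1, it follows that
$$E(\mathcal P)\le\sqrt2\,\sigma_m+C_2E(\mathcal T).$$

Choose $k_0$ with $C_2q^{k_0}\le\frac12$. By (a), one cycle gives $E_{\rm new}\le\frac12E_{\rm old}+C_3\sigma_m$. Iterating and applying Theorem 1 gives the error bound. Every mesh arises from $\mathcal T_0$ by at most $2m+k_0\lceil m/\delta\rceil$ bisections with closure, which gives the size bound. ∎

## 7. Proof of Theorem 3

Put
$$\|r_w\|_{-1}=\sup_{0\ne\varphi\in H^1_0}\frac{r_w(\varphi)}{\|\varphi\|_\alpha},\qquad\operatorname{dist}(w)=\min_{\varphi\in H^1_0}\|w-\varphi\|_\alpha .$$
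Projecting $\nabla w$ onto $\nabla H^1_0$ in the $\alpha$-weighted $L^2$ product gives the usual identity
$$\|u-w\|_\alpha^2=\|r_w\|_{-1}^2+\operatorname{dist}(w)^2.\tag{22}$$

*The residual.* Let $\Theta=(\mathbf r^\top\mathbf L^{-1}\mathbf r)^{1/2}=\sup_{0\neq x\in\mathbb P_0(\mathcal T)}r_w(x)/|x|_s$. For $\varphi\in H^1_0$, Poincaré's inequality gives $\|\varphi-\bar\varphi\|_*\lesssim\|\varphi\|_\alpha$, and Lemma 5 gives $|\bar\varphi|_s\lesssim\|\varphi\|_\alpha$. So by (4),
$$r_w(\varphi)=r_w(\varphi-\bar\varphi)+r_w(\bar\varphi)\lesssim(R(w)+\Theta)\|\varphi\|_\alpha.$$
Conversely, given $x\in\mathbb P_0(\mathcal T)$, Lemma 6 provides $\varphi\in H^1_0$ with $\|\varphi\|_\alpha\le\|x-\varphi\|_*\lesssim|x|_s$. Then
$$r_w(x)=r_w(x-\varphi)+r_w(\varphi)\lesssim(R(w)+\|r_w\|_{-1})|x|_s.$$
Thus $R(w)+\Theta\simeq R(w)+\|r_w\|_{-1}$.

*The distance.* For $\varphi\in H^1_0$ and $x=\overline{w-\varphi}$, Lemma 5 gives $|w-x|_s\lesssim\|w-\varphi\|_\alpha$. For any $x\in\mathbb P_0(\mathcal T)$, Lemma 6 gives $\operatorname{dist}(w)=\operatorname{dist}(w-x)\lesssim|w-x|_s$. Hence
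$$\operatorname{dist}(w)\simeq\min_{x\in\mathbb P_0(\mathcal T)}|w-x|_s.\tag{23}$$

The theorem follows from these equivalences, (22), and $\operatorname{osc}\le R(w)\lesssim\|u-w\|_\alpha+\operatorname{osc}$. ∎

## 8. Proof of Theorem 4

**(a)** Let $\varphi\in H^1_0$. For the standard DG solution, (3) with $s_0$ in place of $s$ gives
$$r_w(\varphi)=r_w(\varphi-\bar\varphi)+\mu s_0(w,\bar\varphi).$$
For the CR solution, (2) shows that $r_w$ vanishes on the CR space, and the CR interpolant satisfies $\|\varphi-I^{cr}\varphi\|_*\lesssim\|\varphi\|_\alpha$. In both cases (4) gives
$$\|r_w\|_{-1}\lesssim\eta_0.\tag{24}$$
Since $c_\iota\le\kappa^{1/2}b_\iota$, (12) gives $|w|_s\lesssim\kappa^{1/4}|w|_{s_0}$. Now (22) and (23) prove (a).

**(b)** In this part, constants may depend on $\ell$. Let $N=2\ell+6$ and $\Omega=(-1,N+1)\times(-1,2)$. Divide $\Omega$ into unit squares and cut each by a diagonal. Put
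$$G=(-1,0)^2,\qquad Q=(0,N)\times(0,1),\qquad H=(N,N+1)\times(0,1).$$
The bar $Q$ touches $G$ only at the origin, and it is joined to $\partial\Omega$ through $H$. With $M=\sqrt\kappa$, consider three coefficients of contrast $\kappa$:

| | $G$ | $Q$ | $H$ | elsewhere |
|---|---|---|---|---|
| $\alpha^{(0)}$ | $M$ | $M$ | $1$ | $1/M$ |
| $\alpha^{(1)}$ | $M$ | $M$ | $1/M$ | $1/M$ |
| $\alpha^{(2)}$ | $1/M$ | $M$ | $1$ | $1/M$ |

Let $w$ be the CR function that equals $1$ on $Q$, equals $N+1-x_1$ on $H$, and vanishes at the midpoints of all edges not contained in $\overline{Q\cup H}$. In particular, $w=0$ on $G$.

*The jumps of $w$ are small.* In all three cases, $[w]\ne0$ only on edges of triangles with $\alpha=1/M$. On the edge between $Q$ and $H$, the flux jump is at most $1$ and $(\alpha_K+\alpha_L)^{-1}\le1/M$. On every other interior edge, the flux jump is $O(1/M)$ and $(\alpha_K+\alpha_L)^{-1}\le M$. Hence
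$$|w|_{s_0}^2+\sum_{F\text{ interior}}\frac{h_F}{\alpha_K+\alpha_L}\|[\alpha\partial_nw]\|_F^2\lesssim M^{-1}.\tag{25}$$

*The load.* In each case define $f\in V_h$ by
$$(f,v)=\sum_{F\text{ interior}}\int_F[\alpha\partial_nw]\,\hat v-\mathcal B(v,w)+\mu s_0(w,v)\qquad\forall v\in V_h.$$
For the CR method, omit the last two terms. Since $\Delta w=0$ elementwise, (2) shows that $w$ is exactly the discrete solution for this load.

The mass matrix of $V_h$ is block diagonal, so $f|_K$ depends only on $\alpha$ and $w$ on $K$ and its face neighbours. Take $v=f/\alpha$ and use (4), (25) and an inverse inequality. This gives $\|\alpha^{-1/2}f\|_\Omega\lesssim M^{-1/2}$. So in all three cases
$$\operatorname{osc}\le\eta_0\lesssim M^{-1/2}.\tag{26}$$

*The error for $\alpha^{(0)}$.* Let $K\subset\overline Q$ and $L\subset\overline G$ be triangles containing the origin. They form a contact with $a=M$, $b=1/M$ and $c=1$. Each of $K$ and $L$ is joined to the exterior by a chain of triangles crossing only edges with $\alpha_F\ge1$ and $[w]=0$. Hence, for every $x\in\mathbb P_0(\mathcal T)$,
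$$|x_K|+|x_L|\lesssim|w-x|_{s_0},\qquad|1-x_K+x_L|\le|w-x|_s.$$
Therefore $|w-x|_s\gtrsim1$. By (22), (23) and (26),
$$\|u-w\|_\alpha\gtrsim1\gtrsim\kappa^{1/4}\eta_0 .$$
This proves the first assertion.

*The errors for $\alpha^{(1)}$ and $\alpha^{(2)}$.* In case 1 take $\varphi=0$. In case 2 take the continuous piecewise linear $\varphi$ that equals $1$ at the vertices in $\overline Q$ and $0$ at all other vertices. In either case $\nabla(w-\varphi)$ is bounded and is supported where $\alpha=1/M$. So $\operatorname{dist}(w)\lesssim M^{-1/2}$. By (22), (24) and (26), $\|u-w\|_\alpha\lesssim M^{-1/2}$. Efficiency then gives
$$\xi^{(1)}+\xi^{(2)}\lesssim C_{\rm eff}M^{-1/2}.$$

*Locality.* We compare locally indistinguishable problems, as in [13]. No patch of $\ell+1$ layers around an element $K$ contains triangles of both $G$ and $H$. So $\xi_K^{(0)}$ equals $\xi_K^{(1)}$ or $\xi_K^{(2)}$, and hence $\xi^{(0)}\le\xi^{(1)}+\xi^{(2)}$. Reliability for $\alpha^{(0)}$ now gives
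$$1\lesssim C_{\rm rel}\big(\xi^{(0)}+\operatorname{osc}\big)\lesssim C_{\rm rel}C_{\rm eff}\,\kappa^{-1/4}.\qquad∎$$
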